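\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}

\title{Popular differences in non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green proved that a set of density $\alpha$ in a large abelian group of odd order contains three-term progressions of some fixed non-zero difference with density at least $\alpha^3-\e$. Fox and Pham asked whether this extends to non-abelian groups. We answer their question for both of the standard notions of progression. For solutions of $xz=y^2$ the theorem holds in every group of odd order, with a tower-type threshold of the optimal height $\mathcal{O}(\log(1/\e))$, but it fails in certain soluble groups of even order. For progressions $x,xd,xd^2$ it already fails in the Heisenberg groups of order $p^3$. For these progressions we also show that the density which can be guaranteed in all large groups is smaller than every power of $\alpha$, and that it is determined, up to polynomial changes, by the bounds in Roth's theorem.
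\end{abstract}

\section{Introduction}

A dense subset of an abelian group may contain far fewer three-term progressions than a random set of the same density. Answering a question of Bergelson, Host and Kra~\cite{BHK}, Green~\cite{Green} showed that this cannot happen for every common difference at once.

\begin{theorem}[Green]\label{green}
For every $\e>0$, every sufficiently large abelian group $G$ of odd order and every $A\subset G$ of density $\alpha$, there is some $d\ne0$ such that $x,x+d,x+2d\in A$ for at least $(\alpha^3-\e)|G|$ values of $x$.
\end{theorem}

Such a $d$ is called a \emph{popular difference}. Fox and Pham~\cite{FP1} showed that, in vector spaces over a fixed field of odd prime order, the size required of $G$ is a tower of height $\Theta(\log(1/\e))$. Fox, Pham and Zhao~\cite{FPZ} extended the upper bound to all abelian groups of odd order.

There are two standard notions of three-term progression in a general group. Following~\cite{Sch}, we call a triple $x,xd,xd^2$ a \emph{translational} progression and a solution of $xz=y^2$ an \emph{averaging} progression. Roth's theorem is known for both. In the translational case one works inside the cosets of a large abelian subgroup~\cite{BMZ,Sol,San}, and Sabatini~\cite{Sab} has recently obtained stronger bounds from subgroups of nilpotency class two. The averaging case was treated by Kr\'al', Serra and Vena~\cite{KSV}, with better bounds in~\cite{San,JLLOS}. These results do not produce a popular difference, and Fox and Pham~\cite{FP2} raised the following problem.

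\begin{question}[Fox--Pham]\label{FP}
Does Theorem~\ref{green} extend to non-abelian groups?
\end{question}

They point out that there is a positive answer for quasirandom groups. For translational progressions this also follows from the mixing theorem of Bhangale, Harsha and Roy~\cite{BHR}. We know of no earlier answer for general groups.

We settle Question~\ref{FP} for both kinds of progression, and the two answers are different. For averaging progressions, Green's theorem extends to all groups of odd order with the same order of tower height as in the abelian case, and the parity assumption cannot be removed. For translational progressions it is false even in odd order, and we determine what can replace $\alpha^3$. The results are stated in Section~\ref{stmt} and proved in Sections~\ref{pos}--\ref{sharp}.

\section{Notation and Statements}\label{stmt}

All groups are finite. We write $\E_x$ for the uniform average, and $r_3(N)$ for the largest size of a subset of $\{1,\dots,N\}$ with no non-trivial three-term progression.

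\begin{definition}
For $A\subset G$ and $d\in G$, let
\[
\lambda_d(A)=\E_x1_A(x)1_A(xd)1_A(xd^2),\qquad
\lambda^*_d(A)=\E_y1_A(d^{-1}y)1_A(y)1_A(yd).
\]
\end{definition}

The solutions of $xz=y^2$ are exactly the triples $(x,y,z)=(yd,y,d^{-1}y)$, so $\lambda_d^*(A)$ is the density of averaging progressions of difference $d$ in $A$. In an abelian group $\lambda_d=\lambda_d^*$.

\begin{theorem}\label{thm}
There is an absolute constant $C$ such that the following holds for $0<\e<1$. Let $G$ be a group whose order is odd and exceeds a tower of twos of height $C\log(2/\e)$. Then for every $A\subset G$ of density $\alpha$ there is some $d\ne1$ with $\lambda_d^*(A)\ge\alpha^3-\e$.
\end{theorem}

By the lower bound in~\cite{FP1}, the height is best possible up to the value of $C$. The other possible extensions of Green's theorem fail at every density.

\begin{theorem}\label{counter}
For every $\alpha\in(0,1)$ there is $\e>0$ such that the following hold.
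\begin{enumerate}
\item[(a)] For every large prime $p$, the Heisenberg group of order $p^3$ has a subset $A$ of density $\alpha+o(1)$ with $\lambda_d(A)\le\alpha^3-\e$ for all $d\ne1$.
\item[(b)] There are arbitrarily large soluble groups with a subset $A$ of density $\alpha+o(1)$ such that $\lambda^*_d(A)\le\alpha^3-\e$ for all $d\ne1$.
\end{enumerate}
\end{theorem}

Our last result measures the failure in the translational case.

\begin{definition}
Let $N(\alpha)$ be the largest $N$ with $r_3(N)\ge\alpha N$, which is finite by Roth's theorem, and let
\[
F(\alpha)=\liminf_{|G|\to\infty}\ \min_{|A|\ge\alpha|G|}\ \max_{d\ne1}\lambda_d(A).
\]
\end{definition}

\begin{theorem}\label{F}
There is an absolute constant $C$ such that, for $0<\alpha\le1/4$,
\[
N(\alpha^C)^{-4}\le F(\alpha)\le N(4\alpha)^{-1}.
\]
The same bounds hold if only groups of odd order are considered.
\end{theorem}

\begin{remark}
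The bounds of Behrend~\cite{Beh} and of Kelley and Meka~\cite{KM} now give, for small $\alpha$ and absolute constants $c,C>0$,
\[
\exp\big(-C\log^{12}(1/\alpha)\big)\le F(\alpha)\le\exp\big(-c\log^2(1/\alpha)\big).
\]
So no power of $\alpha$ can replace $\alpha^3$. It follows that the popular difference theorem of Green and Tao~\cite{GT} for four-term progressions also has no translational analogue in general groups.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{pos}

We follow the mean-cube increment strategy of~\cite{FP1,FPZ}. In the abelian argument every pair of terms of a progression differs by a multiple of $d$. Here the two outer terms do not, so we need estimates which only ever compare an outer term with the middle one.

We first fix notation for Fourier analysis. For an irreducible unitary representation $\rho$ of dimension $d_\rho$, let $\hat f(\rho)=\E_xf(x)\rho(x)$. Let $(f*g)(x)=\E_yf(y)g(y^{-1}x)$, and write $\|\hat f\|_\infty=\max_\rho\|\hat f(\rho)\|_{\rm op}$. We have $\widehat{f*g}=\hat f\hat g$ and $\|f\|_2^2=\E|f|^2=\sum_\rho d_\rho\|\hat f(\rho)\|_{\rm HS}^2$. Hence
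\begin{equation}\label{conv}
\|f*g\|_2\le\|\hat f\|_\infty\|g\|_2\quad\text{and}\quad\|g*f\|_2\le\|\hat f\|_\infty\|g\|_2 .
\end{equation}

Call $B\subset G$ a \emph{neighbourhood} if it contains $1$ and is closed under inversion and conjugation. If $B$ has density $\beta$, we put $\mu_B=1_B/\beta$ and $\nu_B=\mu_B*\mu_B$. These are non-negative symmetric class functions of mean $1$, and $\nu_B(1)=1/\beta$. We shall study the trilinear form
\[
T_B(f_1,f_2,f_3)=\E_{y,d}\,\nu_B(d)f_1(d^{-1}y)f_2(y)f_3(yd).
\]
Our neighbourhoods will be Bohr sets, for which we need the usual size estimate.

\begin{lemma}\label{bohr}
Let $\|f\|_2\le1$ and $0<\delta<1$, and let $R=\{\rho:\|\hat f(\rho)\|_{\rm op}\ge\delta\}$. Then
\[
B=\{h\in G:\|\rho(h)-I\|_{\rm op}\le\delta\text{ for all }\rho\in R\}
\]
is a neighbourhood of density at least $(\delta/5)^{2\delta^{-4}}$.
\end{lemma}

\begin{proof}
It is clear that $B$ is a neighbourhood. Parseval's identity gives $\sum_{\rho\in R}d_\rho\le\delta^{-2}$. So the space $\bigoplus_{\rho\in R}M_{d_\rho}(\mathbb{C})$, with the maximum of the operator norms, has real dimension at most $2\delta^{-4}$. Its unit ball is therefore covered by at most $(5/\delta)^{2\delta^{-4}}$ balls of radius $\delta/2$. One of them contains $(\rho(x))_{\rho\in R}$ for a set $X$ of elements $x$ of density at least $(\delta/5)^{2\delta^{-4}}$, and $X^{-1}X\subset B$.
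\end{proof}

The next lemma is the only place where the parity of $|G|$ is used.

\begin{lemma}\label{unif}
Let $|G|$ be odd, let $B$ be a neighbourhood of density $\beta$, and suppose that $|f_2|\le1$. Then
\[
|T_B(f_1,f_2,f_3)|\le\beta^{-1}\min\big(\|\hat f_1\|_\infty\|f_3\|_2,\ \|f_1\|_2\|\hat f_3\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Put $x=yd$, so that $d^{-1}y=x^{-1}y^2$ and $\nu_B(d)=\E_s\mu_B(y^{-1}s)\mu_B(s^{-1}x)$. Define $g_s(y)=f_2(y)\mu_B(y^{-1}s)$ and $h_s(x)=f_3(x)\mu_B(s^{-1}x)$. Then
\[
T_B(f_1,f_2,f_3)=\E_s\E_y\,g_s(y)\,(h_s*f_1)(y^2).
\]
Squaring is a bijection of $G$, so by \eqref{conv} the inner average has modulus at most $\|g_s\|_2\|h_s\|_2\|\hat f_1\|_\infty$. Since $\E_s\|g_s\|_2^2\le\beta^{-1}$ and $\E_s\|h_s\|_2^2=\beta^{-1}\|f_3\|_2^2$, the Cauchy--Schwarz inequality gives the first bound.

For the second, put $z=d^{-1}y$, so that $yd=y^2z^{-1}$ and $\nu_B(d)=\E_s\mu_B(ys^{-1})\mu_B(sz^{-1})$. Now take $g_s(y)=f_2(y)\mu_B(ys^{-1})$ and $h_s(z)=f_1(z)\mu_B(sz^{-1})$. The form equals $\E_s\E_yg_s(y)(f_3*h_s)(y^2)$, and we conclude as before.
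\end{proof}

The following takes the place of Schur's inequality in~\cite{FPZ}.

\begin{lemma}\label{cube}
If $B$ is a neighbourhood and $g\ge0$, then $T_B(g,g,g)\ge3\,\E(\mu_B*g)^3-2\,\E g^3$.
\end{lemma}

\begin{proof}
For non-negative reals $a,b,c$, expanding $b(a+c-2b)^2\ge0$ gives
\[
abc\ge2b^2(a+c)-2b^3-\tfrac12b(a^2+c^2).
\]
Take $a=g(d^{-1}y)$, $b=g(y)$ and $c=g(yd)$, and average with weight $\nu_B(d)$. As $\nu_B$ is a symmetric class function, each of $b^2a$, $b^2c$, $ba^2$ and $bc^2$ has average $P=\E\,g^2(\nu_B*g)$. Thus $T_B(g,g,g)\ge3P-2\,\E g^3$. Finally, $P=\E(\mu_B*g^2)(\mu_B*g)\ge\E(\mu_B*g)^3$, because $\mu_B*g^2\ge(\mu_B*g)^2$.
\end{proof}

Combining these lemmas gives one step of the iteration.

\begin{proposition}\label{step}
Let $|G|$ be odd, let $f:G\to[0,1]$ and let $0<\eta<1$. Given a neighbourhood $B$ of density $\beta$, put $\delta=\eta\beta$. There is a neighbourhood $B'$ of density at least $(\delta/5)^{2\delta^{-4}}$ such that
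\[
T_B(f,f,f)\ge3\,\E(\mu_B*f)^3-2\,\E(\mu_{B'}*f)^3-24\eta .
\]
\end{proposition}

\begin{proof}
Let $R$ and $B'$ be given by Lemma~\ref{bohr}, and put $g=\mu_{B'}*f$, which takes values in $[0,1]$. Let $u$ be the function whose Fourier transform equals $\hat f$ on $R$ and vanishes elsewhere. Then $\|u\|_2\le1$ and $\|\hat f-\hat u\|_\infty\le\delta$. Also $\|\hat g-\hat u\|_\infty\le\delta$, since $\|\hat\mu_{B'}(\rho)-I\|_{\rm op}\le\delta$ for $\rho\in R$ and $\|\hat g(\rho)\|_{\rm op}\le\delta$ for $\rho\notin R$. Changing the outer arguments one at a time and applying Lemma~\ref{unif}, we get
\[
|T_B(f,f,f)-T_B(u,f,u)|\le2\eta,\qquad|T_B(u,g,u)-T_B(g,g,g)|\le2\eta .
\]

To change the middle argument, write $u_h(y)=u(hy)$. Parseval's identity gives $\|u_h-u\|_2\le\delta$ for $h\in B'$. Expanding $g$ and replacing $y$ by $hy$, we find that
\[
T_B(u,g,u)=\E_h\,\mu_{B'}(h)\,\E_{y,d}\,\nu_B(d)\,u_{d^{-1}hd}(d^{-1}y)\,f(y)\,u_h(yd).
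\]
Since $B'$ is closed under conjugation, the Cauchy--Schwarz inequality in $y$ shows that this is within $2\delta\le2\eta$ of $T_B(u,f,u)$. Therefore $T_B(f,f,f)\ge T_B(g,g,g)-6\eta$.

By \eqref{conv} we have $\|\mu_B*g-\mu_B*f\|_2\le2\delta\beta^{-1/2}\le2\eta$. Both functions take values in $[0,1]$, so $\E(\mu_B*g)^3\ge\E(\mu_B*f)^3-6\eta$. Lemma~\ref{cube} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $\lambda^*_d(A)<\alpha^3-\e$ for every $d\ne1$. Put $f=1_A$ and $\eta=\e/96$. Starting from $B_0=G$, apply Proposition~\ref{step} repeatedly to obtain neighbourhoods $B_j$ of densities $\beta_j$. Let $c_j=\E(\mu_{B_j}*f)^3$ and $t_j=5/(\eta\beta_j)$. Then $c_0=\alpha^3$ and $t_0=480/\e$. Moreover $t_j\ge480$ for all $j$, and
\[
t_{j+1}\le t_j^{1+t_j^4}\le2^{2^{t_j}}.
\]
If $|G|\ge t_j$, then separating the contribution of $d=1$ gives
\[
T_{B_j}(f,f,f)=\E_d\,\nu_{B_j}(d)\lambda_d^*(A)\le\alpha^3-\e+\frac1{\beta_j|G|}\le\alpha^3-\frac{3\e}4 .
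\]
Comparing this with Proposition~\ref{step}, we obtain
\[
2(c_{j+1}-\alpha^3)\ge3(c_j-\alpha^3)+\e/2 .
\]
So if $|G|\ge t_j$ for all $j<J$, then $c_J-\alpha^3\ge(3/2)^{J-1}\e/4$. As $c_J\le1$, this is impossible for some $J=\mathcal{O}(\log(2/\e))$. Hence $|G|<\max_{j<J}t_j$, which is at most a tower of height $\mathcal{O}(\log(2/\e))$.
\end{proof}

\section{Finding sets with no popular difference}\label{neg}

Both parts of Theorem~\ref{counter} use a random set with two ingredients. One makes the differences outside a normal subgroup unpopular. The other varies randomly from coset to coset and deals with the differences inside that subgroup. The second ingredient is adapted from the non-ergodic counterexample of Bergelson, Host and Kra~\cite{BHK}. The following lemma allows us to work with expectations.

\begin{lemma}\label{conc}
Consider a sequence of groups $G$, with subgroups $K$ of index $m\to\infty$ satisfying $\log|G|=o(m)$. Let $A$ be a random subset of $G$ whose intersections with the left cosets of $K$ are independent. Then with probability $1-o(1)$ the density of $A$ and all the numbers $\lambda_d(A)$ and $\lambda_d^*(A)$ are within $o(1)$ of their expectations, uniformly in $d$.
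\end{lemma}

\begin{proof}
Altering $A$ on one coset changes each quantity by at most $3/m$. By the bounded differences inequality~\cite{McD}, each deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2m/9)$. Take a union bound, with $t\to0$ sufficiently slowly.
\end{proof}

For the rest of this section we fix $\alpha\in(0,1)$, and put $a=\sqrt\alpha$ and $\theta=\frac13\min(1,a^{-1}-1)$. Thus $a(1\pm3\theta)\in[0,1]$.

\subsection{Translational progressions}

Let $p$ be an odd prime, and let $\langle\cdot,\cdot\rangle$ be a non-degenerate alternating form on $V=\F_p^{2n}$. Let $H_{p,n}$ be the set $V\times\F_p$ with the group law
\[
(v,z)(w,t)=(v+w,\ z+t+\langle v,w\rangle).
\]
The Heisenberg group is $H_{p,1}$. If $x=(v,z)$ and $d=(w,t)$, then
\begin{equation}\label{ap}
xd^j=(v+jw,\ z+js),\qquad\text{where }s=t+\langle v,w\rangle .
\end{equation}
So the last coordinates form an arithmetic progression. This is an instance of the Baer correspondence, which is applied to progressions in~\cite{Sab}. The important point for us is that if $w\ne0$ is fixed and $x$ is uniform, then $(z,s)$ is uniform on $\F_p^2$.

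This already answers the translational form of Question~\ref{FP}. The subset $V\times\{0,1\}$ of $H_{3,n}$ has density $2/3$, and $\lambda_d$ is $0$ or $2/9$ for each $d\ne1$, whereas $(2/3)^3=8/27$.

\begin{proof}[Proof of Theorem~\ref{counter}(a)]
For $0<\sigma\le\theta$, define $h_\sigma:\F_p\to[0,1]$ by
\[
h_\sigma(z)=a\big(1-\sigma\cos(2\pi z/p)-\sigma\cos(4\pi z/p)\big).
\]
Write $\Lambda(h)=\E_{z,s}h(z)h(z+s)h(z+2s)=\sum_\xi\hat h(\xi)^2\hat h(-2\xi)$. For $p\ge7$ only $\xi=0,\pm1$ contribute, so $\Lambda(h_\sigma)=a^3(1-\sigma^3/4)$. Fix $\sigma$ so small that $(1+2\sigma)^3(1-\theta^3/4)<1$.

Choose independent uniform $\chi_v\in\F_p^\times$ for $v\in\F_p^2$. Given these, put each $(v,z)\in H_{p,1}$ into $A$ independently with probability $h_\sigma(z)h_\theta(\chi_vz)$. For $z\ne0$ the mean of $h_\theta(\chi_vz)$ is $a+\mathcal{O}(1/p)$, so the expected density of $A$ is $\alpha+\mathcal{O}(1/p)$.

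Let $d=(w,t)\ne1$. If $w\ne0$, then the three points in \eqref{ap} have distinct first coordinates, and so
\[
\E\lambda_d(A)=a^3\Lambda(h_\sigma)+\mathcal{O}(1/p)=\alpha^3(1-\sigma^3/4)+\mathcal{O}(1/p).
\]
If $w=0$, then $t\neq0$. The three points are distinct, and $(\chi_vz,\chi_vt)$ is uniform on $\F_p\times\F_p^\times$. Hence
\[
\E\lambda_d(A)\le(\max h_\sigma)^3\Lambda(h_\theta)+\mathcal{O}(1/p)\le\alpha^3(1+2\sigma)^3(1-\theta^3/4)+\mathcal{O}(1/p).
\]
Both main terms are smaller than $\alpha^3$. Now apply Lemma~\ref{conc} with $K$ the centre, which has index $p^2$.
\end{proof}

\subsection{Averaging progressions}

Let $p$ be an odd prime and let $W$ be the space of functions $\F_2^n\to\F_p$. For $r,s\in\F_2^n$, let $X_r$ be translation by $r$ and let $Z_s$ be multiplication by $t\mapsto(-1)^{s\cdot t}$. The operators $\pm X_rZ_s$ form an extraspecial group $Q\le\mathrm{GL}(W)$ of order $2^{2n+1}$. Its centre is $\{\pm1\}$, and commutators give a non-degenerate alternating form on $Q/\{\pm1\}$. Each $e\in Q$ satisfies $e^2=\tau(e)$ for a sign $\tau(e)$, namely $\tau(\pm X_rZ_s)=(-1)^{r\cdot s}$. We need two facts about $Q$.
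\begin{enumerate}
\item[(Q1)] If $c\ne\pm1$ and $e\in Q$ is uniform, then the distribution of $(\tau(e),\tau(ec))$ is within $\mathcal{O}(2^{-n})$ of uniform on $\{\pm1\}^2$. Indeed, both signs have mean $2^{-n}$, and their product $\tau(c)[e,c]$ has mean $0$.
\item[(Q2)] If $0\ne u\in W$, then $eu=-u$ for at most $2^n$ elements $e\in Q$. Indeed, these form a coset of the stabiliser of $u$. The stabiliser does not contain $-1$, so it is abelian and embeds in $Q/\{\pm1\}$ as an isotropic subspace.
\end{enumerate}

The first ingredient is a random function on $Q$. Fix $\sigma>0$ such that $2\sigma\le\min(a,1-a)$ and $(a+2\sigma)^3(1-\theta^3/4)<a^3$, and let $\kappa=\sigma^2/4\le a/16$. Choose $\psi:Q\to\{\pm1\}$ uniformly at random subject to $\psi(-e)=-\psi(e)$. Define $f=f_0+f_1:Q\to[0,1]$ by
\[
f_0(e)=a+\kappa\tau(e),\qquad f_1(e)=\sigma\psi(e)1_{\tau(e)=-1},
\]
and put $M(c)=\E_e\E_\psi f(c^{-1}e)f(e)f(ec)$.

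\begin{lemma}\label{quot}
We have $M(1)\le(a+2\sigma)^3$, and $M(c)\le a^3-\kappa^2+\mathcal{O}(2^{-n})$ for all $c\ne1$.
\end{lemma}

\begin{proof}
The first bound holds because $f\le a+2\sigma$. Suppose that $c\ne\pm1$ and put $e'=ec$. Then $c^{-1}e=(e')^{-1}e^2=\tau(e)\tau(e')e'$, and $\psi(e)$ is independent of $\psi(e')$. Therefore
\[
\E_\psi f(c^{-1}e)f(e)f(e')=f_0(e)\big(f_0(e')^2-\sigma^2\tau(e)1_{\tau(e')=-1}\big).
\]
By (Q1), the average of this over $e$ is $a(a^2+\kappa^2)-\kappa\sigma^2/2+\mathcal{O}(2^{-n})$, and the main term is at most $a^3-\kappa^2$.

For $c=-1$ we have $\E_\psi(f_0+f_1)(f_0-f_1)^2=f_0^3-f_0f_1^2$. This has average $a^3+3a\kappa^2-2\kappa(a-\kappa)+\mathcal{O}(2^{-n})$. Since $\kappa\le a/16$, the main term is again at most $a^3-\kappa^2$.
\end{proof}

The second ingredient is a random function $\phi_e:W\to[0,1]$ for each $e\in Q$. Put $L_1=e$, $L_2=-1-e$ and $L_3=1$. Independently choose a uniform linear functional $\xi$ on $W$ and uniform points $\gamma_1,\gamma_3$ of the unit circle, and let $\gamma_2=(\gamma_1\gamma_3)^{-1}$. Define
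\[
Y_j(w)=\mathrm{Re}\big(\gamma_j\exp(2\pi i\,\xi(L_jw)/p)\big),\qquad\phi_e=a\big(1-\theta(Y_1+Y_2+Y_3)\big).
\]
Say that $w,w'\in W$ are \emph{$e$-separated} if $(1+e)(w-w')\ne0$.

\begin{lemma}\label{fibre}
We have $\E\phi_e(w)=a$ for every $w$, and $\E\phi_e(w)\phi_e(w')=a^2$ whenever $w$ and $w'$ are $e$-separated. If $eu\ne-u$, then $w-u$, $w$ and $w+eu$ are distinct and
\[
\E\,\phi_e(w-u)\phi_e(w)\phi_e(w+eu)\le a^3(1-\theta^3/4).
\]
\end{lemma}

\begin{proof}
We average first over the $\gamma_j$ and then over $\xi$. This gives $\E Y_j(w)=0$. It also shows that $\E Y_j(w)Y_k(w')=0$ unless $j=k$ and $L_j(w-w')=0$, which does not happen for $e$-separated points. The first two assertions follow. In the same way, $\E Y_j(w_1)Y_k(w_2)Y_l(w_3)$ equals $1/4$ if $\{j,k,l\}=\{1,2,3\}$ and $L_jw_1+L_kw_2+L_lw_3=0$, and equals $0$ otherwise.

Since $e^4=1$ and $p$ is odd, $\ker(1+e)^2=\ker(1+e)$. So if $eu\ne-u$, then $1+e$ annihilates none of $u$, $eu$ and $(1+e)u$, and the three points are pairwise $e$-separated. When we expand the product, the terms of degree one and two in $\theta$ therefore have mean zero. The terms of degree three have non-positive means. One of them has mean $-a^3\theta^3/4$, because $L_1(w-u)+L_2w+L_3(w+eu)=0$.
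\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(b)]
Let $G=W\rtimes Q$, with the law $(w,e)(w',e')=(w+ew',ee')$. This group is soluble. Choose $\psi$ and all the $\phi_e$ independently. Given these, put each $(w,e)$ into $A$ independently with probability $f(e)\phi_e(w)$. The expected density of $A$ is $\alpha+\mathcal{O}(2^{-n})$. For $y=(w,e)$ and $d=(u,c)\ne1$ we have
\[
d^{-1}y=\big(c^{-1}(w-u),\ c^{-1}e\big),\qquad yd=(w+eu,\ ec).
\]

Suppose first that $c=1$, so that $u\ne0$. By (Q2) we have $eu\ne-u$ for all but a proportion $2^{-n}$ of the choices of $y$. Lemma~\ref{fibre} then gives
\[
\E\lambda^*_d(A)\le a^3(1-\theta^3/4)M(1)+2^{-n}.
\]

Now suppose that $c\ne1$, so that $e$ differs from both $c^{-1}e$ and $e'=ec$. Call $y$ \emph{good} if $c^{-1}e\ne e'$, or if the first coordinates of $d^{-1}y$ and $yd$ are $e'$-separated. For good $y$ the three points are distinct, and by Lemma~\ref{fibre} the product of the three values of $\phi$ has mean $a^3$. To count the other $y$, fix a non-zero vector $u_0$ in the image of $c^{-1}-1$. If $e'u_0\ne-u_0$, then
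\[
w\mapsto(1+e')\big(c^{-1}(w-u)-w-eu\big)
\]
is a non-constant affine map, so it vanishes for at most a proportion $1/p$ of all $w$. By (Q2), the proportion of $y$ that are not good is thus at most $1/p+2^{-n}$. Hence
\[
\E\lambda^*_d(A)\le a^3M(c)+1/p+2^{-n}.
\]

By Lemma~\ref{quot} and the choice of $\sigma$, there is $\e>0$, depending only on $\alpha$, such that $\E\lambda_d^*(A)\le\alpha^3-3\e+1/p+\mathcal{O}(2^{-n})$ for all $d\ne1$. Fix $p>1/\e$ and let $n\to\infty$. The intersections of $A$ with the cosets of $K=W\rtimes\{\pm1\}$ are independent. This subgroup has index $4^n$, while $\log|G|=\mathcal{O}(2^n\log p)$, so Lemma~\ref{conc} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{F}}\label{sharp}

The lower bound uses the coset averaging argument of~\cite{BMZ,Sol,San}, for which we quote two results. The second is~\cite[Proposition~5.1]{Sab}.

\begin{theorem}[Pyber~\cite{Pyber}]\label{pyber}
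For some absolute constant $c>0$, every group $G$ has an abelian subgroup of order at least $\exp(c\sqrt{\log|G|})$.
\end{theorem}

\begin{theorem}[Sabatini]\label{sab}
There are absolute constants $C_0,c_0>0$ with the following property. If $S$ is an abelian group of order $m$, then every subset of $S$ containing no triple $x,xd,xd^2$ with $d\ne1$ has density at most $C_0(r_3(m)/m)^{c_0}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{F}]
For the upper bound, put $N=N(4\alpha)$ and choose a prime $p$ with $2N<p<4N$. Take a progression-free set $B\subset\{1,\dots,N\}$ of size at least $4\alpha N\ge\alpha p$. It remains progression-free in $\F_p$. The set $A=V\times B\subset H_{p,n}$ has density at least $\alpha$. By \eqref{ap}, for $d=(w,t)\ne1$ we have $\lambda_d(A)=0$ if $w=0$, and $\lambda_d(A)=|B|/p^2\le1/N$ otherwise. These groups have odd order, and we let $n\to\infty$.

For the lower bound, fix $C\ge2$ such that $C_0\alpha^{Cc_0}\le\alpha/2$ for all $\alpha\le1/4$. Put $L=N(\alpha^C)$ and $m=L+1$, so that $r_3(k)<\alpha^Ck$ for all $k\ge m$. If $G$ is large, then Theorem~\ref{pyber} gives an abelian subgroup $H$ of order at least $m$. We claim that there are non-empty sets $S\subset G$ and $D\subset G\setminus\{1\}$, with $|D|\le m^2$, such that every subset of $S$ of size greater than $\alpha|S|/2$ contains a translational progression with difference in $D$.

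If some $h\in H$ has order at least $m$, take $S=\{h,\dots,h^m\}$ and $D=\{h,\dots,h^{m-1}\}$. Otherwise every prime dividing $|H|$ is less than $m$, so $H$ has a subgroup $S$ with $m\le|S|<m^2$. We then take $D=S\setminus\{1\}$ and apply Theorem~\ref{sab}. This proves the claim.

Let $A$ have density at least $\alpha$, and let $x\in G$. By repeatedly deleting a point of a progression, we see that $A\cap xS$ contains at least $|A\cap xS|-\alpha|S|/2$ progressions with difference in $D$. Summing over $x$ gives at least $\alpha|G||S|/2$ progressions, each of which is counted at most $|S|$ times. Hence $\sum_{d\in D}\lambda_d(A)\ge\alpha/2$, and some $d\ne1$ has $\lambda_d(A)\ge\alpha/(2m^2)$. Finally, $L\ge\lfloor\alpha^{-2}\rfloor\ge2/\alpha\ge8$, so $\alpha/(2m^2)\ge L^{-4}$.
\end{proof}

\section{Concluding remarks}

Averaging progressions are usually regarded as the harder of the two kinds, since they are not preserved by translation. Our results show that they are nevertheless the ones for which Green's theorem survives in groups of odd order. The obstruction in both counterexamples comes from a group of nilpotency class two. In Theorem~\ref{counter}(a) the commutator form randomises the difference of a progression, and in Theorem~\ref{counter}(b) the squaring map is a quadratic form of high rank.

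Two problems remain. Theorem~\ref{counter}(b) gives only a small deficit, and we have no analogue of Theorem~\ref{F} for averaging progressions in groups of even order. Is there a constant $\ell$ such that $\max_{d\ne1}\lambda_d^*(A)\ge\alpha^\ell-o(1)$ in all finite groups? It would also be interesting to characterise the families of groups in which the translational form of Green's theorem holds.

\begin{thebibliography}{99}
\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.
\bibitem{BHK} V. Bergelson, B. Host and B. Kra, Multiple recurrence and nilsequences, \emph{Invent. Math.} 160 (2005), 261--303.
\bibitem{BMZ} V. Bergelson, R. McCutcheon and Q. Zhang, A Roth theorem for amenable groups, \emph{Amer. J. Math.} 119 (1997), 1173--1211.
\bibitem{BHR} A. Bhangale, P. Harsha and S. Roy, Mixing of 3-term progressions in quasirandom groups, \emph{Proc. ITCS} (2022).
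\bibitem{FP1} J. Fox and H. T. Pham, Popular progression differences in vector spaces, \emph{Int. Math. Res. Not.} (2021).
\bibitem{FP2} J. Fox and H. T. Pham, Popular progression differences in vector spaces II, \emph{Discrete Analysis} (2019), arXiv:1708.08486.
\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, Tower-type bounds for Roth's theorem with popular differences, \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.
\bibitem{GT} B. Green and T. Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in \emph{An Irregular Mind} (2010), 261--334.
\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, Quasipolynomial bounds for the corners theorem, arXiv:2504.07006.
\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, \emph{Proc. FOCS} (2023).
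\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the removal lemma for groups, \emph{J. Combin. Theory Ser. A} 116 (2009), 971--978.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics} (1989), 148--188.
\bibitem{Pyber} L. Pyber, How abelian is a finite group?, in \emph{The Mathematics of Paul Erd\H{o}s I} (1997), 372--384.
\bibitem{Sab} L. Sabatini, Progression-free sets in class 2 and arbitrary finite groups, arXiv:2611.14464.
\bibitem{San} T. Sanders, Solving $xz=y^2$ in certain subsets of finite groups, \emph{Q. J. Math.} 68 (2017), arXiv:1611.05632.
\bibitem{Sch} C. Schildkraut, Abelian structure in approximate groups and Alon's conjecture on Ramsey Cayley graphs, arXiv:2512.15125.
\bibitem{Sol} J. Solymosi, Roth-type theorems in finite groups, \emph{European J. Combin.} 34 (2013), arXiv:1201.3670.
\end{thebibliography}

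\end{document}
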